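\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\let\le\leqslant
\let\ge\geqslant

\title{A Superlinear Lower Bound for Recoloring Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{recoloring graph} $C_k(G)$ has the proper $k$-colorings of $G$ as vertices, two of them being adjacent when they differ on a single vertex. If $k\ge\Delta(G)+2$, its diameter is at most $2n$, whatever the value of $\Delta(G)$. For $d$-degenerate graphs, a linear diameter is conjectured as soon as $k\ge d+3$. Bousquet and Heinrich pointed out that no non-trivial lower bound is known in this range. We give the first superlinear one: for every fixed $s\ge 3$, there are $d$-degenerate interval graphs whose $(d+s)$-recoloring graph has diameter $\Omega(n\log d)$, and this reaches $\Omega(n\log n)$ when $d$ grows with $n$. Hence no linear bound with an absolute constant holds for $d+o(\log d)$ colors. The conjecture for fixed $d$ remains open.
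\end{abstract}

\section{Introduction}

In a reconfiguration problem, one is given two solutions of a combinatorial problem and wants to turn the first into the second by small modifications that preserve feasibility. One first asks whether this is possible, and then how many modifications are needed. This paper is about lower bounds on that number for graph colorings.

Let $G$ be a graph on $n$ vertices with maximum degree $\Delta$. Its \emph{$k$-recoloring graph} $C_k(G)$ has one vertex for each proper $k$-coloring of $G$, and an edge between any two colorings that disagree on exactly one vertex of $G$. When $k\ge\Delta+2$, the diameter of $C_k(G)$ is known up to a factor of $2$. Bousquet et al.~\cite{BFHR} asked whether it is linear with a constant independent of $\Delta$. Cambie, Cames van Batenburg and Cranston~\cite{CCC} answered positively with the bound $n+2\mu\le 2n$, where $\mu$ is the matching number of $G$. They conjectured the bound $n+\mu$, which De Meyer~\cite{DM} proved for subcubic graphs and for complete multipartite graphs, and which Cames van Batenburg~\cite{Cam1,Cam2} recently refuted in general.

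Much less is known when the maximum degree is replaced by the degeneracy $d$ of $G$. The graph $C_k(G)$ is connected for $k\ge d+2$~\cite{DFFV,Cer}, and Cereceda~\cite{Cer} conjectured that its diameter is then $O(n^2)$. Bousquet and Heinrich~\cite{BH} proved the bound $O_d(n^{d+1})$. For graphs of treewidth $w$ and $k\ge w+2$, Bonamy and Bousquet~\cite{BB} obtained $2(n^2+n)$, again with a constant that does not depend on the parameter. Bonamy et al.~\cite{BJLPP} showed that a quadratic number of steps can be necessary for $k=d+2$, even for chordal graphs. It is believed that one more color removes this quadratic behavior.

\begin{conjecture}[Bartier et al.~\cite{BBFHMP}]\label{conj}
If $G$ is $d$-degenerate and $k\ge d+3$, then $\diam(C_k(G))=O(n)$.
\end{conjecture}

Bousquet and Perarnau~\cite{BP} proved the bound $(d+1)n$ for $k\ge 2d+2$. For chordal graphs, Bousquet and Bartier~\cite{BoB} proved a bound $f(\Delta)\cdot n$ for $k\ge d+4$, and Wang and Lu~\cite{WL} proved a linear bound for $k\ge 2d+1$. We refer to~\cite{CWY} for recent related results.

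These bounds have constants that depend on $d$ or on $\Delta$, and it was not known whether any dependence is needed. Indeed, Bousquet and Heinrich~\cite{BH} observed that no non-trivial lower bound is known as soon as $k\ge d+3$, and that the argument of~\cite{BJLPP} seems hard to adapt to this range. They proposed the development of new lower bound techniques as an open problem. To our knowledge, no family with $k\ge d+3$ and superlinear diameter was known, even with $d$ allowed to grow with $n$. We construct such families. All logarithms are in base $2$.

\smallskip
\noindent
\textbf{Dependence on the degeneracy.} Our first result shows that the constant in Conjecture~\ref{conj} is at least logarithmic in $d$.

\begin{theorem}\label{thm:degen}
Let $h\ge1$ and $d\ge 32h^2$ be integers, and let $k=d+1+h$. For every $n\ge 2(d+1)\log(d+1)$, there is an interval graph $G$ with $n$ vertices and degeneracy $d$ such that
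\[
\diam(C_k(G))\ \ge\ \frac{n}{32h}\left(\log\frac{d+1}{h^2}-5\right).
\]
\end{theorem}

The degeneracy, treewidth and pathwidth of an interval graph are all equal. Thus the constant-factor guarantee that holds for the maximum degree has no analogue for any of these parameters.

\begin{corollary}
Let $s(d)\ge2$ be an integer-valued function with $s(d)=o(\log d)$. There is no constant $C$ such that $\diam(C_{d+s(d)}(G))\le Cn$ for all $d$ and all $n$-vertex graphs $G$ of degeneracy $d$. The same is true with treewidth or pathwidth in place of degeneracy.
\end{corollary}

\smallskip
\noindent
\textbf{Dependence on the order.} Letting $d$ grow with $n$ gives a lower bound of order $n\log n$. It persists when the number of colors is almost as large as the maximum degree, that is, just below the range where the bound $2n$ of~\cite{CCC} applies.

\begin{theorem}\label{thm:order}
Let $s\ge 2$ be an integer and let $0<\varepsilon\le 1/2$. For every sufficiently large $n$, there is a connected interval graph $G$ on $n$ vertices with the following property. If $d$ is its degeneracy and $k=d+s$, then $k\ge(1-\varepsilon)\Delta(G)$ and
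\[
\diam(C_k(G))\ \ge\ \frac{\varepsilon}{40s}\,n\log n .
\]
\end{theorem}

The classical lower bounds~\cite{CHJ,BJLPP} use one weight function that every recoloring step changes only slightly. We also count with weight functions, but we use about $\log d$ of them, one for each coordinate of a hypercube. Our graph is a sequence of layers, and each layer is a large clique indexed by the hypercube. The initial coloring is frozen except at the ends of the graph, so the layers must be released one after the other, starting from an end. Layer $j$ transports as many colors as possible across the $j$th coordinate cut. To release the preceding layer, it has to give up part of this transport. The later layers can transport very few colors across the same cut, so they cannot compensate, and each of them must be recolored on a constant fraction of its vertices. These recolorings happen in disjoint periods of time for different values of $j$, so they add up.

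We stress that our results refute Conjecture~\ref{conj} only if its constant is required to be absolute. They do not decide the usual version, in which $d$ is fixed. We also do not know whether $\log d$ is the right order for $k=d+3$, or whether an absolute constant is possible with $d+O(\log d)$ colors.

\smallskip
\noindent
\textbf{Organization of the paper.} Section~\ref{sec:prem} contains the definitions and a counting lemma. We describe the graph and its initial coloring in Section~\ref{sec:cons}, and we prove Theorems~\ref{thm:degen} and~\ref{thm:order} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prem}

\noindent
\textit{Graphs.} A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$, and its \emph{degeneracy} is the least such $d$. An \emph{interval graph} is given by a closed interval of the real line for each vertex, two vertices being adjacent when their intervals meet. All our intervals have integer endpoints. Every clique then consists of intervals with a common integer point. The degeneracy of an interval graph is its clique number minus one: in any induced subgraph, the vertex with the smallest right endpoint forms a clique with its neighbors.

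\medskip
\noindent
\textit{Colorings.} All colorings are proper and use colors from $\{1,\dots,k\}$. A \emph{recoloring sequence} is a walk $\gamma_0,\gamma_1,\dots$ in $C_k(G)$, and its \emph{step} $t$ is the passage from $\gamma_{t-1}$ to $\gamma_t$. We write $\dist(\alpha,\beta)$ for the distance in $C_k(G)$. A vertex $w$ is \emph{frozen} in a coloring if all $k$ colors appear on $w$ and its neighbors. No step can recolor a frozen vertex.

\medskip
\noindent
\textit{Holes.} A \emph{hole} of a clique $Q$ in a coloring $\gamma$ is a color that does not belong to $\gamma(Q)$. Two cliques with few holes use almost the same colors, in the following sense.

\begin{lemma}\label{lem:holes}
Let $Q$ and $Q'$ be two cliques of size $k-h$, let $\gamma$ be a coloring, and let $S$ be a set of colors. Then $|\gamma(Q)\cap S|$ and $|\gamma(Q')\cap S|$ differ by at most $h$. If $Q$ and $Q'$ have a common hole in $\gamma$, they differ by at most $h-1$.
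\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the sets of holes of $Q$ and $Q'$. Both have size $h$, and the two quantities are $|S|-|M\cap S|$ and $|S|-|M'\cap S|$. They differ by at most $|M\setminus M'|=|M'\setminus M|=h-|M\cap M'|$.
\end{proof}

\section{The construction}\label{sec:cons}

Throughout this section and the next one, $h\ge1$, $m\ge2$ and $u\ge0$ are integers, and
\begin{equation}\label{eq:param}
r=m+1+\lceil\log h\rceil,\qquad N=2^r,\qquad d=hN+u-1,\qquad k=d+1+h .
\end{equation}
Both theorems are consequences of the following statement.

\begin{theorem}\label{thm:main}
There is a connected interval graph $G$ with $(2m+1)hN+u$ vertices and degeneracy $d$ such that
\[
\diam(C_k(G))\ \ge\ \tfrac18\,m(m-1)N .
\]
\end{theorem}

\subsection{Orders on the hypercube}

We call \emph{cells} the $N$ elements $x=(x_1,\dots,x_r)$ of $\{0,1\}^r$. We denote by $\zero$ and $\one$ the two constant cells, and by $\bar x$ the cell obtained from $x$ by flipping every coordinate. For $1\le \ell\le m$, the \emph{$\ell$th order} lists the cells in the lexicographic order of
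\[
(x_1,\dots,x_{\ell-1},\,x_{\ell+1},\dots,x_r,\,x_\ell).
\]
Let $\pos_\ell(x)\in\{1,\dots,N\}$ be the position of $x$ in this list. As an illustration, this rule gives the following lists for three coordinates.
\[
\begin{array}{c|cccccccc}
\ell=1&000&100&001&101&010&110&011&111\\
\ell=2&000&010&001&011&100&110&101&111\\
\ell=3&000&001&010&011&100&101&110&111
\end{array}
\]
We use three properties, which are immediate from the definition.
\begin{enumerate}
\item[(O1)] Every order starts with $\zero$ and ends with $\one$.
\item[(O2)] Along the $j$th order, the coordinate $x_j$ takes the values $0,1,0,1,\dots,0,1$.
\item[(O3)] If $j<\ell$, the cells with $x_j=0$ form $2^{j-1}$ runs of consecutive cells in the $\ell$th order.
\end{enumerate}

\subsection{The graph}

For every cell $x$, set $s_\ell(x)=(\ell-1)N+\pos_\ell(x)$ for $1\le\ell\le m$, and set $s_{m+1}(x)=mN+1$. The graph $G$ has a \emph{block} $B^\ell_x$ of $h$ vertices for every cell $x$ and every integer $\ell$ with $-m\le\ell\le m$. It also has a set $U$ of $u$ further vertices. All the vertices of a block receive the same interval, as follows:
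\[
\begin{array}{ll}
B^\ell_x\ \ (1\le\ell\le m): & [\,s_\ell(x),\ s_{\ell+1}(x)-1\,],\\[2pt]
B^{-\ell}_x\ \ (1\le\ell\le m): & [\,1-s_{\ell+1}(x),\ -s_\ell(x)\,],\\[2pt]
B^0_x: & [\,1-s_1(\bar x),\ s_1(x)-1\,].
\end{array}
\]
The vertices of $U$ receive the interval $[-mN,mN]$. \emph{Layer $\ell$} is the union of the blocks $B^\ell_x$ over all cells $x$. The reflection $p\mapsto -p$ of the line induces an automorphism of $G$ that exchanges $B^\ell_x$ with $B^{-\ell}_x$ for $\ell\ne0$, and $B^0_x$ with $B^0_{\bar x}$.

For an integer $p$ with $|p|\le mN$, let $Q_p$ be the clique formed by the vertices whose interval contains $p$. For $p\ge0$, it consists of $U$ and of one block for each cell. More precisely:
\begin{itemize}
\item for $0\le\ell\le m$, the clique $Q_{\ell N}$ is the union of $U$ and layer $\ell$;
\item for $1\le \ell\le m$ and $p=s_\ell(x)$, the clique $Q_p$ is obtained from $Q_{p-1}$ by replacing $B^{\ell-1}_x$ with $B^\ell_x$. We say that \emph{cell $x$ is renewed at $p$}.
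\end{itemize}
Hence, between $Q_{(\ell-1)N}$ and $Q_{\ell N}$, the cells are renewed one at a time in the $\ell$th order. The situation for $p\le 0$ is symmetric.

Every clique $Q_p$ has $hN+u=d+1$ vertices, so it has exactly $h$ holes in every $k$-coloring. Moreover, consecutive cliques intersect. Thus $G$ is a connected interval graph with $(2m+1)hN+u$ vertices and degeneracy $d$.

\subsection{The initial coloring}

We define a coloring $\alpha$ from the center outwards. First, give distinct colors to the vertices of $Q_0$. Then, for $p=1,\dots,mN$ in turn, color the $h$ vertices of $Q_p\setminus Q_{p-1}$ with the $h$ holes of $Q_{p-1}$, using each hole once. Color the negative layers by the symmetric rule. Each clique $Q_p$ receives distinct colors, so $\alpha$ is proper.

\begin{lemma}\label{lem:frozen}
Let $-mN<p\le mN$, and let $\gamma$ be a coloring that agrees with $\alpha$ on $Q_{p-1}\cup Q_p$. Then every vertex of $Q_{p-1}\cap Q_p$ is frozen in $\gamma$.
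\end{lemma}

\begin{proof}
By construction, $\alpha$ uses all $k$ colors on $Q_{p-1}\cup Q_p$. A vertex of $Q_{p-1}\cap Q_p$ is adjacent to all the other vertices of this set.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $\beta$ be any coloring that differs from $\alpha$ on some vertex of $Q_0$. For instance, $\beta$ can be obtained from $\alpha$ by a cyclic permutation of the $k$ colors. Fix a recoloring sequence $\gamma_0=\alpha,\gamma_1,\dots,\gamma_T=\beta$. We prove Theorem~\ref{thm:main} by showing that $T\ge m(m-1)N/8$.

\subsection{Releasing the layers}

Let $\tau$ be the first step that recolors a vertex of $U$ or of one of the layers $-1$, $0$, $1$. It exists by the choice of $\beta$.

\begin{lemma}\label{lem:center}
The vertex recolored at step $\tau$ does not belong to $Q_0$.
\end{lemma}

\begin{proof}
The coloring $\gamma_{\tau-1}$ agrees with $\alpha$ on $Q_{-1}\cup Q_0\cup Q_1$. By (O1), we have $Q_0\setminus Q_1=B^0_{\zero}$ and $Q_0\setminus Q_{-1}=B^0_{\one}$. These two blocks are disjoint, so every vertex of $Q_0$ lies in $Q_1$ or in $Q_{-1}$. It is then frozen in $\gamma_{\tau-1}$ by Lemma~\ref{lem:frozen}.
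\end{proof}

The two sides of $G$ were built and colored by the same rule, so we may assume that step $\tau$ recolors a vertex of layer $1$. The negative layers play no further role.

For $1\le j\le m$, let $\tau_j$ be the first step that recolors a vertex in one of the layers $1,\dots,j$, and let $\delta_j=\gamma_{\tau_j-1}$ be the coloring just before this step. We have
\[
\tau_m\le\tau_{m-1}\le\dots\le\tau_1=\tau .
\]
No vertex of $Q_0$ is recolored before step $\tau$. Therefore
\begin{equation}\label{eq:agree}
\delta_j \text{ agrees with } \alpha \text{ on } Q_p \text{ for every } 0\le p\le jN .
\end{equation}

The next lemma shows that layer $j-1$ cannot be touched until one hole has been left unused along almost all of layer $j$.

\begin{lemma}\label{lem:idle}
Let $2\le j\le m$. In the coloring $\delta_{j-1}$, the cliques $Q_p$ with $(j-1)N\le p\le jN-1$ have a common hole.
\end{lemma}

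\begin{proof}
Let $w$ be the vertex recolored at step $\tau_{j-1}$. It belongs to a block $B^\ell_x$ with $1\le\ell\le j-1$. Let $p=s_\ell(x)$ be the left endpoint of its interval.

We first check that $w\in Q_{p+1}$. Otherwise, the cell $x$ is renewed both at $p$ and at $p+1$. It is then the last cell of the $\ell$th order and the first cell of the $(\ell+1)$th order, which contradicts (O1).

If $p<(j-1)N$, then $\delta_{j-1}$ agrees with $\alpha$ on $Q_p\cup Q_{p+1}$ by~\eqref{eq:agree}. Lemma~\ref{lem:frozen} then shows that $w$ is frozen in $\delta_{j-1}$, a contradiction. Hence $p=(j-1)N$, which means that $w\in B^{j-1}_{\one}$. By (O1), the interval of $w$ is $[(j-1)N,\,jN-1]$.

The color that $w$ receives at step $\tau_{j-1}$ appears neither on $w$ nor on its neighbors in $\delta_{j-1}$. It is thus a hole of every clique containing $w$.
\end{proof}

\subsection{Transport across a coordinate cut}

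Fix $j$ with $2\le j\le m$. Let $A$ be the union of the blocks $B^\ell_x$ with $\ell\ge0$ and $x_j=0$. Let $S$ be the set of colors that $\alpha$ uses on $A\cap Q_{(j-1)N}$, so that $|S|=hN/2$. For a coloring $\gamma$ and for $0\le p\le mN$, define
\[
f(\gamma,p)=\bigl|\{v\in A\cap Q_p:\ \gamma(v)\in S\}\bigr| .
\]

\begin{lemma}\label{lem:run}
Let $\gamma$ be a coloring and let $0\le p<p'\le mN$.
\begin{enumerate}
\item[(i)] If all the cells renewed at $p+1,\dots,p'$ satisfy $x_j=1$, then $f(\gamma,p')=f(\gamma,p)$.
\item[(ii)] If they all satisfy $x_j=0$, then $|f(\gamma,p')-f(\gamma,p)|\le h$. If moreover $Q_p$ and $Q_{p'}$ have a common hole in $\gamma$, then $|f(\gamma,p')-f(\gamma,p)|\le h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), we have $A\cap Q_p=A\cap Q_{p'}$. In case (ii), we have $Q_p\setminus A=Q_{p'}\setminus A$, and so
\[
f(\gamma,p')-f(\gamma,p)=|\gamma(Q_{p'})\cap S|-|\gamma(Q_p)\cap S| .
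\]
We conclude by Lemma~\ref{lem:holes}.
\end{proof}

In $\alpha$, layer $j$ uses all its holes to move the colors of $S$ out of $A$. Once a hole is left unused, this is no longer possible, and the value of $f$ on layer $j$ must increase.

\begin{lemma}\label{lem:jump}
We have $f(\delta_j,jN)=0$ and $f(\delta_{j-1},jN)\ge N/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:agree}, the first claim amounts to $f(\alpha,jN)=0$. Consider a block $B^j_x$ with $x_j=0$. If $x=\zero$, this block is colored in $\alpha$ with the holes of $Q_{(j-1)N}$, which are not in $S$. Otherwise, let $y$ be the predecessor of $x$ in the $j$th order. Just after $y$ is renewed, the holes are the colors of the block $B^{j-1}_y$ that has left. Thus $\alpha(B^j_x)=\alpha(B^{j-1}_y)$. By (O2) we have $y_j=1$, and since layer $j-1$ is a clique, these colors are not in $S$ either. This proves the first claim.

For the second claim, \eqref{eq:agree} gives $f(\delta_{j-1},(j-1)N)=|S|=hN/2$. We follow $f(\delta_{j-1},p)$ as $p$ increases from $(j-1)N$ to $jN$. By Lemma~\ref{lem:run}(i), it changes only at the $N/2$ points where a cell with $x_j=0$ is renewed. None of these points is $jN$, since the cell renewed there is $\one$. By Lemmas~\ref{lem:idle} and~\ref{lem:run}(ii), the value therefore decreases by at most $h-1$ at each of them. Hence
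\[
f(\delta_{j-1},jN)\ \ge\ \frac{hN}{2}-(h-1)\frac N2\ =\ \frac N2 . \qedhere
\]
\end{proof}

The later layers cross the $j$th coordinate cut too rarely to absorb this increase, whatever their colors are.

\begin{lemma}\label{lem:leak}
For every coloring $\gamma$ and every $\ell$ with $j\le\ell\le m$, we have $|f(\gamma,\ell N)-f(\gamma,jN)|\le N/8$.
\end{lemma}

\begin{proof}
We may assume that $\ell>j$. Let $j<i\le\ell$. By (O3), the cells with $x_j=0$ form $2^{j-1}$ runs in the $i$th order. Applying Lemma~\ref{lem:run} to each run gives
\[
|f(\gamma,iN)-f(\gamma,(i-1)N)|\le h2^{j-1}.
\]
We sum over $i$ and use $\ell-j\le 2^{\ell-j-1}$ to get
\[
|f(\gamma,\ell N)-f(\gamma,jN)|\ \le\ (\ell-j)\,h2^{j-1}\ \le\ h2^{\ell-2}\ \le\ h2^{m-2}.
\]
Finally, $N\ge h2^{m+1}$ by~\eqref{eq:param}, so $h2^{m-2}\le N/8$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. Let $j\le\ell\le m$. By Lemmas~\ref{lem:jump} and~\ref{lem:leak},
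\[
f(\delta_{j-1},\ell N)-f(\delta_j,\ell N)\ \ge\ \Bigl(\frac N2-\frac N8\Bigr)-\frac N8\ =\ \frac N4 .
\]
The quantity $f(\gamma,\ell N)$ counts vertices of layer $\ell$ according to their color in $\gamma$. Thus $\delta_j$ and $\delta_{j-1}$ differ on at least $N/4$ vertices in each of the layers $j,\dots,m$. These two colorings are separated by $\tau_{j-1}-\tau_j$ steps of the sequence, so
\[
\tau_{j-1}-\tau_j\ \ge\ (m-j+1)\,\frac N4 .
\]
This holds for every $j$ with $2\le j\le m$. Summing over $j$, we obtain
\[
T\ \ge\ \tau_1-\tau_m\ \ge\ \frac N4\sum_{j=2}^m(m-j+1)\ =\ \frac{m(m-1)N}{8}.
\]
The sequence was arbitrary, so $\dist(\alpha,\beta)\ge m(m-1)N/8$, which proves Theorem~\ref{thm:main}. Note that all the steps we counted occur before any vertex of $Q_0$ is recolored.

\subsection{Choosing the parameters}

For a fixed $h$, we regard $N=2^{m+1+\lceil\log h\rceil}$ as a function of $m$. It doubles when $m$ increases by one, and $hN<4h^22^m$. We also use the inequality $m(m-1)\ge(m+1)(m-2)$.

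\begin{proof}[Proof of Theorem~\ref{thm:degen}]
Let $m$ be the largest integer such that $hN\le d+1$. By maximality, $d+1<2hN<8h^22^m$. Hence
\[
m>\log\frac{d+1}{h^2}-3>2 .
\]
Set $u=d+1-hN$, so that $0\le u<hN$. Let $G_0$ be the graph given by Theorem~\ref{thm:main}, and let $n_0$ be its number of vertices. Since $m+1\le r\le\log(d+1)$, we have
\[
n_0<2(m+1)hN\le 2(d+1)\log(d+1)\le n .
\]
Moreover,
\[
\diam(C_k(G_0))\ \ge\ \frac{m(m-1)N}{8}\ \ge\ \frac{m(m-1)}{16h(m+1)}\,n_0\ \ge\ \frac{m-2}{16h}\,n_0 .
\]
Let $G$ be the disjoint union of $\lfloor n/n_0\rfloor$ copies of $G_0$, completed with isolated vertices so that it has $n$ vertices. It is an interval graph of degeneracy $d$, and the copies contain at least $n/2$ vertices. A recoloring sequence of $G$ restricts to a recoloring sequence of each copy, so the distances in the copies add up. Therefore $\diam(C_k(G))\ge (m-2)n/(32h)$, and the theorem follows from the lower bound on $m$.
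\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Set $h=s-1$, and let $m$ be the largest positive integer such that $2mhN\le\varepsilon n$. By maximality,
\[
\varepsilon n<4(m+1)hN<16h^2(m+1)2^m .
\]
In particular, $m\ge(1-o(1))\log n$ as $n$ tends to infinity. Set $u=n-(2m+1)hN$, which is non-negative because $\varepsilon\le1/2$. The graph $G$ given by Theorem~\ref{thm:main} is connected and has $n$ vertices. Its degeneracy $d$ satisfies $d+1=n-2mhN\ge(1-\varepsilon)n$. Hence $k=d+s\ge(1-\varepsilon)\Delta(G)$. Finally, for $n$ large enough,
\[
\diam(C_k(G))\ \ge\ \frac{m(m-1)}{8}\cdot\frac{\varepsilon n}{4h(m+1)}\ \ge\ \frac{\varepsilon(m-2)n}{32h}\ \ge\ \frac{\varepsilon}{40s}\,n\log n . \qedhere
\]
\end{proof}

\end{document}
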